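\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={160mm,240mm}]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Gleason--Pierce--Ward theorem for arbitrary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be any code of length $n$ over an alphabet of $q$ symbols whose Hamming distances are all divisible by $\Delta\ge2$. We prove that $|C|\le q^{n/2}$ unless $\Delta=2$ and $q\le3$, and we determine all codes attaining this bound. This removes the hypotheses of linearity, additivity and formal self-duality from the Gleason--Pierce--Ward theorem.
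\end{abstract}

\maketitle

\section{Introduction}

The Gleason--Pierce--Ward theorem is the starting point of the classification of self-dual codes into Types I--IV. It describes the linear codes of length $n$ and dimension $n/2$ over $\F_q$ whose weights have a common divisor $\Delta\ge2$. For such a code, either $(q,\Delta)$ is one of $(2,2)$, $(2,4)$, $(3,3)$, $(4,2)$, or $\Delta=2$ and the code is equivalent to the one obtained from $\F_q^{n/2}$ by writing each coordinate twice. Background on self-dual codes and on divisible codes can be found in \cite{RainsSloane,Ward2001}.

The conditions on size and divisibility in this theorem make sense without any algebraic structure. Let $A$ be a set of $q\ge2$ symbols, where $q$ need not be a prime power. A \textit{code} of length $n\ge1$ is a nonempty subset $C\subseteq A^n$. We call $C$ \textit{$\Delta$-divisible} if $\Delta$ divides the Hamming distance $d(x,y)$ for all $x,y\in C$. Two codes are \textit{equivalent} if one is obtained from the other by permuting the coordinates and relabelling the symbols in each coordinate. For even $n$, the \textit{duplication code}
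\[
 R_{q,n}=\{(a_1,a_1,a_2,a_2,\ldots,a_{n/2},a_{n/2}):a_1,\ldots,a_{n/2}\in A\}
\]
is $2$-divisible and has $q^{n/2}$ words. We consider the problem of finding all $\Delta$-divisible codes with at least $q^{n/2}$ words. Codes with exactly $q^{n/2}$ words have been treated under the following additional hypotheses.
\begin{itemize}
\item Gleason and Pierce determined the possible pairs $(q,\Delta)$ for formally self-dual codes; see \cite{AMT,Sloane1979}. The argument uses the invariance of the weight enumerator under the MacWilliams transform.
\item Ward \cite{Ward1981} dropped formal self-duality for linear codes, and obtained the statement above.
\item Kim and Liu \cite{KimLiu} extended the theorem to additive codes over $\F_q$, starting from a generalization of Ward's bound for divisible codes \cite{Ward1992}.
\end{itemize}

These methods do not apply to an arbitrary subset of $A^n$, and the general upper bounds known to us are much larger than $q^{n/2}$ when $\Delta=2$ and $q\ge5$. Delsarte's bound for codes with few distances \cite{Delsarte1973} gives $|C|\le\sum_{i\le n/\Delta}\binom ni(q-1)^i$. The inequalities for pairs of codes due to Ahlswede \cite{Ahlswede1988} and to Ahlswede and M\"ors \cite{AhlswedeMors}, applied to a code paired with itself, give $|C|\le\lfloor q^2/4\rfloor^{n/2}$ for $q\ge4$. Codes whose distances lie in a fixed set of even integers were studied recently in \cite{ZhuTian,TwoFour}.

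We show that no additional hypothesis is needed, apart from the exclusion of two pairs $(q,\Delta)$.

\begin{theorem}\label{thm:main}
Let $C\subseteq A^n$ be a $\Delta$-divisible code, where $|A|=q\ge2$, $\Delta\ge2$ and $(q,\Delta)\ne(2,2),(3,2)$. Then
\[
 |C|\le q^{n/2}.
\]
Equality holds if and only if one of the following occurs.
\begin{enumerate}
\item $(q,\Delta)=(2,4)$ and $C$ is equivalent to a doubly even self-dual binary linear code.
\item $(q,\Delta)=(3,3)$ and $C$ is equivalent to a self-dual ternary linear code.
\item $(q,\Delta)=(4,2)$ and $C$ is equivalent to a trace-Hermitian self-dual additive code over $\F_4$ with even weights.
\item $q\ge5$, $\Delta=2$, $n$ is even and $C$ is equivalent to $R_{q,n}$.
\end{enumerate}
\end{theorem}

Both exclusions are necessary: the $2^{n-1}$ binary words of even weight form a $2$-divisible code, and $2^{n-1}>3^{n/2}$ for $n\ge5$.

The case $\Delta=2$ is an analogue for Hamming spaces of the eventown theorem of Berlekamp \cite{Berlekamp1969} and Graver \cite{Graver1975}. For every $q\ge4$ and every even $n$, the largest code with only even distances has exactly $q^{n/2}$ words. For odd $n$, we show that the maximum lies between $q^{(n-1)/2}$ and $2q^{(n-1)/2}$ (Proposition \ref{prop:odd}); we do not determine it exactly.

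\section{Preliminaries}

\subsection{Shortened subcodes and branching numbers}

Write $[n]=\{1,\ldots,n\}$. For $x,y\in A^n$, put
\[
 D(x,y)=\{\ell\in[n]:x_\ell\ne y_\ell\},
\]
so that $d(x,y)=|D(x,y)|$. For $a,b\in A$, let $\delta(a,b)$ be $1$ if $a=b$ and $0$ otherwise.

Let $C\subseteq A^n$ be a code, $x\in C$ and $T\subseteq[n]$. The \textit{shortened subcode} of $C$ through $x$ on $T$ is
\[
 C(x,T)=\{y\in C:y_\ell=x_\ell\text{ for all }\ell\in T\}.
\]
For $i\in[n]\setminus T$, we define the \textit{branching number}
\[
 \beta_i(x,T)=|\{y_i:y\in C(x,T)\}|.
\]
Since $x\in C(x,T)$, we have $1\le\beta_i(x,T)\le q$. For an ordering $\sigma=(i_1,\ldots,i_n)$ of $[n]$, put
\[
 w_\sigma(x)=\prod_{t=1}^n\beta_{i_t}(x,\{i_1,\ldots,i_{t-1}\}).
\]
The next lemma is the usual Kraft equality for the tree of prefixes of $C$.

\begin{lemma}\label{lem:kraft}
For every code $C$ and every ordering $\sigma$, we have $\sum_{x\in C}w_\sigma(x)^{-1}=1$.
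\end{lemma}

\begin{proof}
Choose the entries of a word in the order $\sigma$. At each step, choose uniformly among those symbols for which the resulting partial word extends to a codeword. The process always ends at a codeword, and it ends at $x$ with probability $w_\sigma(x)^{-1}$.
\end{proof}

\subsection{Self-dual codes over small fields}

For $x\in\F_q^n$, let $\supp(x)=D(x,0)$ and $\wt(x)=|\supp(x)|$. An \textit{additive code} is a subgroup of $\F_q^n$; for prime $q$, this is the same as a linear code. We use the forms
\[
 \ip xy=\sum_{\ell=1}^nx_\ell y_\ell\quad(q=2,3),
 \qquad
 \ip xy=\sum_{\ell=1}^n(x_\ell y_\ell^2+x_\ell^2y_\ell)\quad(q=4).
\]
The last one is the \textit{trace-Hermitian form}. Each form is bilinear and nondegenerate over the prime field, so an additive code $E$ satisfies $|E|\,|E^\perp|=q^n$. It is \textit{self-dual} if $E=E^\perp$. A binary linear code is \textit{doubly even} if it is $4$-divisible.

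The following linearization argument is well known. It is the argument of the eventown theorem \cite{Berlekamp1969,Graver1975}; for $q=4$, see also \cite{CRSS,TwoFour}.

\begin{lemma}\label{lem:small}
Let $(q,\Delta)$ be $(2,4)$, $(3,3)$ or $(4,2)$, and let $C\subseteq\F_q^n$ be a $\Delta$-divisible code with $0\in C$ and $|C|\ge q^{n/2}$. Then $C$ is a self-dual additive code.
\end{lemma}

\begin{proof}
For $q=2$, we have $\wt(x+y)=\wt(x)+\wt(y)-2|\supp(x)\cap\supp(y)|$. For $q=3,4$, the image of $\wt(x)$ in the prime field is $\sum_\ell x_\ell^{q-1}$. Hence, in all three cases,
\begin{equation}\label{eq:polar}
 \wt(x\pm y)\equiv\wt(x)+\wt(y)\pm c\ip xy\pmod\Delta,
\end{equation}
where $c=2$ for $q=2,3$ and $c=1$ for $q=4$. The term $c\ip xy$ is well defined modulo $\Delta$, and it vanishes modulo $\Delta$ only if $\ip xy=0$.

For $x,y\in C$, the numbers $\wt(x)$, $\wt(y)$ and $\wt(x-y)$ are distances in $C$. Thus, \eqref{eq:polar} gives $\ip xy=0$. The subgroup $E$ generated by $C$ therefore satisfies $C\subseteq E\subseteq E^\perp$. As $|E|\,|E^\perp|=q^n\le|C|^2$, both inclusions are equalities.
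\end{proof}

\section{Congruences and branching numbers}

Throughout this section, $C\subseteq A^n$ is a $\Delta$-divisible code with $\Delta\ge2$. We compare the branching numbers of $C$ in an ordering of the coordinates with those in the reverse ordering. For a linear code and its dual, such a comparison is familiar from trellis theory; see \cite{Forney1994}. In place of orthogonality, we use an alternating sum of four distances, as in the four-words inequalities of \cite{AhlswedeMors,ACZ}.

\subsection{A congruence for four codewords}

\begin{lemma}\label{lem:four}
For all $u,u',v,v'\in C$, we have
\[
 \sum_{\ell\in D(u,u')\cap D(v,v')}
 \bigl(\delta(u_\ell,v_\ell)-\delta(u_\ell,v'_\ell)-\delta(u'_\ell,v_\ell)+\delta(u'_\ell,v'_\ell)\bigr)
 \equiv0\pmod\Delta.
\]
\end{lemma}

\begin{proof}
The summand is zero if $u_\ell=u'_\ell$ or $v_\ell=v'_\ell$, so we may extend the sum to all $\ell\in[n]$. Its value is then $-d(u,v)+d(u,v')+d(u',v)-d(u',v')$.
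\end{proof}

We call $(T,i,T')$ a \textit{splitting} if $[n]$ is the disjoint union of $T$, $\{i\}$ and $T'$. The sets $T$ and $T'$ may be empty.

\begin{lemma}\label{lem:splitting}
Let $(T,i,T')$ be a splitting, and let $x,y\in C$.
\begin{enumerate}
\item If $\beta_i(x,T)\ge2$ and $\beta_i(x,T')\ge2$, then $\Delta=2$ and $\beta_i(x,T)=\beta_i(x,T')=2$.
\item If $\beta_i(x,T)=\beta_i(y,T')=q$, then $(q,\Delta)=(2,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u,u'\in C$ agree on $T$, that $v,v'\in C$ agree on $T'$, and that
\[
 u_i=v_i,\qquad u'_i\ne u_i,\qquad v'_i\ne v_i.
\]
Then $D(u,u')\cap D(v,v')=\{i\}$, and Lemma \ref{lem:four} shows that $\Delta$ divides $1+\delta(u'_i,v'_i)$. Consequently,
\begin{equation}\label{eq:one}
 \Delta=2\quad\text{and}\quad u'_i=v'_i.
\end{equation}

To prove (1), take $u=v=x$. Let $u'\in C(x,T)$ and $v'\in C(x,T')$ be any words whose $i$-th entries differ from $x_i$. Such words exist, and \eqref{eq:one} holds for every choice of them. So $\Delta=2$, and only one symbol other than $x_i$ occurs in position $i$ in either subcode.

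To prove (2), note that we may prescribe the $i$-th entries of $u,u'\in C(x,T)$ and $v,v'\in C(y,T')$ freely. Thus, \eqref{eq:one} gives $\Delta=2$. If $q\ge3$, we can also arrange that $u'_i\ne v'_i$, which contradicts \eqref{eq:one}.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:bound}
Suppose that $\Delta\ge3$ or $q\ge4$. Then $|C|\le q^{n/2}$. If equality holds and $(q,\Delta)\ne(4,2)$, then the numbers $\beta_i(T):=\beta_i(x,T)$ do not depend on $x\in C$, and
\begin{equation}\label{eq:dichotomy}
 \{\beta_i(T),\beta_i(T')\}=\{1,q\}\quad\text{for every splitting }(T,i,T').
\end{equation}
\end{proposition}

\begin{proof}
Let $(T,i,T')$ be a splitting and $x\in C$. By Lemma \ref{lem:splitting}(1), either one of $\beta_i(x,T)$ and $\beta_i(x,T')$ is $1$, or both are $2$ and $\Delta=2$. In the second case, $q\ge4$ by hypothesis. Hence,
\begin{equation}\label{eq:product}
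 \beta_i(x,T)\,\beta_i(x,T')\le q.
\end{equation}
Let $\sigma=(i_1,\ldots,i_n)$ be any ordering, and let $\bar\sigma=(i_n,\ldots,i_1)$. Multiplying \eqref{eq:product} over the $n$ splittings
\begin{equation}\label{eq:chain}
 (\{i_1,\ldots,i_{t-1}\},\,i_t,\,\{i_{t+1},\ldots,i_n\}),\qquad 1\le t\le n,
\end{equation}
we get $w_\sigma(x)w_{\bar\sigma}(x)\le q^n$. Lemma \ref{lem:kraft} and the arithmetic--geometric mean inequality now give
\begin{equation}\label{eq:amgm}
 2=\sum_{x\in C}\left(\frac1{w_\sigma(x)}+\frac1{w_{\bar\sigma}(x)}\right)
 \ge\sum_{x\in C}\frac2{\sqrt{w_\sigma(x)w_{\bar\sigma}(x)}}
 \ge\frac{2|C|}{q^{n/2}}.
\end{equation}
This proves the bound.

Suppose that $|C|=q^{n/2}$ and $(q,\Delta)\ne(4,2)$. Then $w_\sigma(x)w_{\bar\sigma}(x)=q^n$ for every $\sigma$ and every $x\in C$. Every splitting occurs in \eqref{eq:chain} for some $\sigma$, so equality always holds in \eqref{eq:product}. The two factors cannot both exceed $1$, since Lemma \ref{lem:splitting}(1) would then give $(q,\Delta)=(4,2)$. Thus, one factor is $1$ and the other is $q$. Finally, if $\beta_i(x,T)=q$ and $\beta_i(y,T)=1$ for some $x,y\in C$, then $\beta_i(y,T')=q$, contrary to Lemma \ref{lem:splitting}(2). Hence, $\beta_i(x,T)$ does not depend on $x$.
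\end{proof}

For odd lengths, the same count gives the correct order of magnitude when $\Delta=2$. The corresponding lower bound $q^{(n-1)/2}$ is obtained by appending a constant coordinate to $R_{q,n-1}$.

\begin{proposition}\label{prop:odd}
If $q\ge4$ and $n$ is odd, then $|C|\le2q^{(n-1)/2}$.
\end{proposition}

\begin{proof}
Fix an ordering $\sigma$. By the equality in \eqref{eq:amgm}, it suffices to show that
\[
 w_\sigma(x)^{-1}+w_{\bar\sigma}(x)^{-1}\ge q^{-(n-1)/2}\quad\text{for every }x\in C.
\]
If both branching numbers of $x$ equal $2$ at one of the splittings \eqref{eq:chain}, then we have $w_\sigma(x)w_{\bar\sigma}(x)\le4q^{n-1}$, and the arithmetic--geometric mean inequality gives the claim. Otherwise, by Lemma \ref{lem:splitting}(1), at most one of the two branching numbers exceeds $1$ at each of these splittings. Then one of the products $w_\sigma(x)$ and $w_{\bar\sigma}(x)$ has at most $(n-1)/2$ factors different from $1$, and so it is at most $q^{(n-1)/2}$.
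\end{proof}

\subsection{Minimal subcodes of a code attaining the bound}

So far, we have applied Lemma \ref{lem:four} only when the sum has one term. Property \eqref{eq:dichotomy} provides two families of $q$ codewords for which it has exactly two terms. The resulting congruences restrict both $(q,\Delta)$ and the code.

\begin{theorem}\label{thm:local}
Suppose that $|C|=q^{n/2}$, and that $\Delta\ge3$ or $q\ge5$.
\begin{enumerate}
\item Either $\Delta=2$, or $(q,\Delta)$ is $(2,4)$ or $(3,3)$.
\item If $\Delta=2$, then there are distinct $i,j\in[n]$ and a permutation $\tau$ of $A$ such that, for every $z\in C$,
\[
 z_j=\tau(z_i)\quad\text{and}\quad\beta_i(z,[n]\setminus\{i,j\})=q.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The hypotheses of Proposition \ref{prop:bound} hold, so we may use the notation $\beta_i(T)$ and \eqref{eq:dichotomy}. Since $|C|>1$, we can choose distinct $x,x'\in C$ at minimum distance. Put $S=D(x,x')$ and $T=[n]\setminus S$. By minimality,
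\begin{equation}\label{eq:minimal}
 D(u,u')=S\quad\text{whenever $u,u'\in C$ are distinct and agree on $T$}.
\end{equation}
We have $|S|\ge\Delta\ge2$. Fix any distinct $i,j\in S$, and put $U=S\setminus\{i,j\}$. The words $x,x'$ show that $\beta_i(T)>1$, and \eqref{eq:minimal} shows that $\beta_i(T\cup\{j\})=1$. Applying \eqref{eq:dichotomy} to the splittings $(T,i,U\cup\{j\})$ and $(T\cup\{j\},i,U)$, we obtain
\begin{equation}\label{eq:three}
 \beta_i(T)=q,\qquad\beta_i(U\cup\{j\})=1,\qquad\beta_i(U)=q.
\end{equation}

We now construct the two families. Let $z\in C$. By \eqref{eq:minimal} and \eqref{eq:three}, for each $a\in A$ there is a unique word $z^a\in C(z,T)$ with $z^a_i=a$. By \eqref{eq:minimal}, the map $\rho_z:a\mapsto z^a_j$ is a permutation of $A$.

Next, since $\beta_i(U)=q$, we can choose for each $b\in A$ a word $y^b\in C(x,U)$ with $y^b_i=b$. For $b=x_i$, we choose $y^b=x$. Define $\tau(b)=y^b_j$. If $\tau(b)=\tau(b')$, then $y^b$ and $y^{b'}$ agree on $U\cup\{j\}$, and \eqref{eq:three} forces $b=b'$. Thus, $\tau$ is a permutation of $A$. It does not depend on $z$.

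Put $\pi_z=\tau^{-1}\circ\rho_z$ and
\[
 m_z(a,b)=\delta(z^a_i,y^b_i)+\delta(z^a_j,y^b_j)=\delta(a,b)+\delta(\pi_z(a),b).
\]
For $a\ne a'$ and $b\ne b'$, we have $D(z^a,z^{a'})=S$ and $D(y^b,y^{b'})\cap S=\{i,j\}$. Therefore, Lemma \ref{lem:four} gives
\begin{equation}\label{eq:two}
 m_z(a,b)-m_z(a,b')-m_z(a',b)+m_z(a',b')\equiv0\pmod\Delta.
\end{equation}

To prove (1), take $z=x$ and write $o=x_i$. Since $x^o=x=y^o$, the permutation $\pi_x$ fixes $o$. Hence, $m_x(o,o)=2$ and $m_x(a,o)=m_x(o,b)=0$ for $a,b\ne o$. Fix $a\ne o$. With $a'=b'=o$, the congruence \eqref{eq:two} becomes
\[
 m_x(a,b)+2\equiv0\pmod\Delta\quad\text{for all }b\ne o.
\]
The $q-1$ nonnegative integers $m_x(a,b)$, $b\ne o$, have sum $2$. If one of them is zero, then $\Delta=2$. Otherwise, there are two possibilities. Either $q=3$ and both integers are $1$, so that $\Delta=3$, or $q=2$ and the only integer is $2$, so that $\Delta$ divides $4$. This proves (1).

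To prove (2), suppose that $\Delta=2$, so that $q\ge5$. We claim that $\pi_z$ is the identity for every $z\in C$. Assume that $\pi_z(a)\ne a$. Choose
\[
 a'\notin\{a,\pi_z^{-1}(a)\},\qquad b=a,\qquad b'\notin\{a,\pi_z(a),a',\pi_z(a')\},
\]
which is possible because $q\ge5$. Then $m_z(a,b)=1$, and the other three terms in \eqref{eq:two} are zero. This contradiction proves the claim. It follows that
\[
 z_j=\rho_z(z_i)=\tau(z_i)\quad\text{for every }z\in C.
\]
In particular, the $j$-th entry of a codeword determines its $i$-th entry. As $j$ was an arbitrary element of $S\setminus\{i\}$, the same is true of the $k$-th entry for every $k\in U$. Since $\beta_i(U)=q>1$, the set $U$ must be empty. Thus, $T=[n]\setminus\{i,j\}$, and the first equality in \eqref{eq:three} completes the proof.
\end{proof}

The next example shows that neither \eqref{eq:dichotomy} nor Theorem \ref{thm:local}(2) extends to $(q,\Delta)=(4,2)$.

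\begin{example}
Let $A=\{0,1,2,3\}$, and let $C$ consist of the words in $\{0,1\}^4\cup\{2,3\}^4$ whose entries have even sum. Then $|C|=16=4^{4/2}$, and the nonzero distances in $C$ are $2$ and $4$. For every $x\in C$, we have $\beta_1(x,\{2\})=\beta_1(x,\{3,4\})=2$. Moreover, no coordinate of $C$ is a function of another one.
\end{example}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The condition $(q,\Delta)\ne(2,2),(3,2)$ means that $\Delta\ge3$ or $q\ge4$. Hence, the inequality follows from Proposition \ref{prop:bound}. Each code listed in (1)--(4) has $q^{n/2}$ words and is $\Delta$-divisible. In case (2), divisibility follows from $\wt(x)\equiv\ip xx\pmod3$.

Conversely, suppose that $|C|=q^{n/2}$. If $(q,\Delta)\ne(4,2)$, then Theorem \ref{thm:local}(1) applies. Thus, either $(q,\Delta)$ is one of $(2,4)$, $(3,3)$, $(4,2)$, or $\Delta=2$ and $q\ge5$.

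In the first case, identify $A$ with $\F_q$ and translate $C$ so that it contains $0$. By Lemma \ref{lem:small}, the translated code is a self-dual additive code, and its weights are divisible by $\Delta$. This gives (1), (2) or (3).

In the second case, we prove (4) by induction on $n$. By Theorem \ref{thm:local}(2), we have $n\ge2$. After permuting the coordinates and relabelling the symbols in one of them, we may assume that $(i,j)=(1,2)$ and that $\tau$ is the identity. If $n=2$, then $C=R_{q,2}$. If $n>2$, let $C'\subseteq A^{n-2}$ be obtained from $C$ by deleting the first two coordinates. The two conclusions of Theorem \ref{thm:local}(2) say that
\[
 C=\{(a,a,z'):a\in A,\ z'\in C'\}.
\]
Hence, $C'$ is $2$-divisible and $|C'|=q^{(n-2)/2}$. By induction, $n-2$ is even and $C'$ is equivalent to $R_{q,n-2}$. Therefore, $n$ is even and $C$ is equivalent to $R_{q,n}$.
\end{proof}

\end{document}
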